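\documentclass[12pt]{amsart}

\title[An explicit divergent Birkhoff normal form]{An explicit Hamiltonian function with divergent Birkhoff normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37J40}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rr}{{\bf R}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\e}{\varepsilon}

\begin{document}
\maketitle

\section{Introduction}

Give $\rr^{2n}$ the symplectic form $\sum dx_j\wedge dy_j$, and consider near the origin a real analytic function
\begin{equation}\label{form}
h=\frac12\sum_{j\leq\kappa}i\lambda_j(x_j^2+y_j^2)
+\frac12\operatorname{Re}\sum_{\substack{k,l>\kappa\\ \lambda_l=\overline\lambda_k}}
\lambda_k(x_k+ix_l)(y_k-iy_l)+O(3).
\end{equation}
Here $\pm\lambda_1,\dots,\pm\lambda_n$ are the eigenvalues of the linearized Hamiltonian vector field, and the pure imaginary $\lambda_j$ are the first $\kappa$. A real $\lambda_k$ contributes the term $\lambda_kx_ky_k$. Suppose that $\lambda_1,\dots,\lambda_n$ are {\em non-resonant}, that is, linearly independent over $\qq$. Then a real formal symplectic map, tangent to the identity, takes $h$ into a power series $\hat h$ in the expressions $x_j^2+y_j^2$ and $(x_k+ix_l)(y_k-iy_l)$ occurring in \eqref{form}. This series does not depend on the map, and is called the {\em Birkhoff normal form} of $h$; see \cite{Bi} and \cite[\S30]{SM}. It is {\em divergent} if it converges in no neighborhood of the origin.

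That the normalizing maps usually diverge goes back to Siegel \cite{Si41}, \cite{Si54}. Eliasson \cite{El} asked whether $\hat h$ itself can diverge, and P\'erez-Marco \cite{PM} showed that one example would imply generic divergence among functions with the same quadratic part. The first examples are due to Gong \cite{Go}. The purpose of this note is to give a short proof of his theorem.

\begin{thm}[Gong]\label{main}
Let $n\geq2$ and $0\leq\kappa\leq n$, with $(n,\kappa)\neq(2,1)$. There is a real analytic function of the form \eqref{form}, with non-resonant $\lambda_1,\dots,\lambda_n$, whose Birkhoff normal form is divergent.
\end{thm}

For $(n,\kappa)=(2,1)$ the normal form always converges, by a theorem of Moser \cite{Mo}.

The essential case is $n=2$, and there the function can be written down. Put
\begin{equation}\label{data}
N_1=4,\quad N_{j+1}=N_j^{N_j},\quad
\theta=\sum_{i\geq1}\frac1{N_i},\quad m_j=\sum_{i\leq j}\frac{N_j}{N_i},
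\end{equation}
and
\begin{equation}\label{example}
h=\theta x_1y_1+x_2y_2+x_1y_1\sum_{j\geq1}\bigl(x_1^{N_j}y_2^{m_j}+y_1^{N_j}x_2^{m_j}\bigr).
\end{equation}
We shall see that the coefficient of $(x_1y_1)^{N_j+1}(x_2y_2)^{m_j}$ in $\hat h$ is exactly
\begin{equation}\label{coef}
-\frac{N_j(N_j+2)}{N_j\theta-m_j},
\end{equation}
which exceeds $N_j^{N_j}$ in absolute value.

In Gong's proof the corresponding coefficient also contains contributions from the other terms of $h$. He tracks the small divisors in them, estimates them, and chooses the coefficients of $h$ inductively to prevent cancellation. Later, Krikorian \cite{Kr} proved generic divergence for symplectic maps at every non-resonant elliptic frequency, and Fayad \cite[Theorem~B]{Fa} found Hamiltonian examples for every such frequency and every $n\geq2$. These results do not need Liouville frequencies, as ours and Gong's do. Fayad's argument is the shortest earlier one that we know. For $n=2$ his functions depend on a sequence of parameters, and divergence is obtained for a suitable choice of that sequence. In the proof below there are no parameters to choose and no remainder terms to estimate.

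We take from \cite{Go} the monomials $x_1^Ny_2^m$ and $y_1^Nx_2^m$, the observation that their interaction carries a small divisor into $\hat h$, and the passage from $\kappa=0$ to $\kappa=2$. Coupling such monomials to an action variable is a device of Fayad \cite{Fa}, who uses the action of a third degree of freedom. The bookkeeping of exponents under Poisson brackets is standard; see Treschev \cite{Tr} for a systematic account. What we add is a weight on monomials, one for each $j$, that singles out the $j$-th summand of \eqref{example}. This summand has weight $2$, the monomial in question has weight $4$, and all other summands, earlier as well as later, have weight at least $5$. They therefore contribute nothing, and \eqref{coef} comes from a single Poisson bracket.

\section{Proof of the theorem}

It is enough to find two examples with $n=2$, one with $\lambda_1,\lambda_2$ real and one with $\lambda_1,\lambda_2$ pure imaginary. Indeed, the hypothesis gives $n-\kappa\geq2$ or $\kappa\geq2$. Start from the first or the second example accordingly. In the remaining variables add terms $\lambda_kx_ky_k$ with $\lambda_k$ real, or $\frac i2\lambda_k(x_k^2+y_k^2)$ with $\lambda_k$ pure imaginary, so as to reach the prescribed $\kappa$, and renumber the variables. Non-resonance excludes only countably many values for each new $\lambda_k$. A normalizing map of the example, extended by the identity, normalizes the sum. So the normal form merely acquires the added terms, and it still diverges.

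From now on $n=2$. We work with complex formal power series, and put
$$
q=\theta x_1y_1+x_2y_2,\qquad \lambda=(\theta,1),
$$
where $\theta>0$ is irrational. The uniqueness in Birkhoff's theorem holds in this setting \cite[\S30]{SM}: if $h=q+O(3)$, and $\varphi$ is any complex formal symplectic map tangent to the identity such that $h\circ\varphi$ is a series in $x_1y_1,x_2y_2$, then $h\circ\varphi=\hat h$.

Let us recall how $\hat h$ is computed. With $\{f,g\}=\sum_k(f_{x_k}g_{y_k}-f_{y_k}g_{x_k})$ we have
\begin{equation}\label{diag}
\{q,x^\alpha y^\beta\}=\lambda\cdot(\beta-\alpha)\,x^\alpha y^\beta.
\end{equation}
The time-one map $\varphi_S$ of a Hamiltonian $S=O(3)$ is symplectic and tangent to the identity, and
\begin{equation}\label{lie}
h\circ\varphi_S=h+\{h,S\}+\frac1{2!}\{\{h,S\},S\}+\cdots.
\end{equation}
If $ax^\alpha y^\beta$ is a term of $h$ with $\alpha\neq\beta$, take $S=ax^\alpha y^\beta/(\lambda\cdot(\alpha-\beta))$. Replacing $h$ by $h\circ\varphi_S$ removes this term, and otherwise affects only terms of higher degree. When these steps are performed in order of increasing degree, each coefficient changes finitely many times, and the limit is $\hat h$.

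Given $s,t>0$, define the {\em weight} of a monomial by
$$
w(x^\alpha y^\beta)=s(\alpha_1+\beta_1-2)-t(\alpha_2+\beta_2).
$$
Let $W_c$ be the space of series of order at least $3$ all of whose monomials have weight at least $c$.

\begin{lemma}\label{bracket}
If $f\in W_c$ and $g\in W_{c'}$, then $\{f,g\}\in W_{c+c'}$.
\end{lemma}

\begin{proof}
The bracket of two monomials $M,M'$ is a linear combination of $MM'/(x_1y_1)$ and $MM'/(x_2y_2)$. Their weights are $w(M)+w(M')$ and $w(M)+w(M')+2s+2t$.
\end{proof}

\begin{lemma}\label{stable}
Let $h=q+g+R$, where $g\in W_0$ is a series in $x_1y_1,x_2y_2$, and $R\in W_c$ with $c\geq0$. Then $\hat h-q-g\in W_c$.
\end{lemma}

\begin{proof}
In a step of the normalization, $S$ is a multiple of a monomial of $R$, so $S\in W_c$. By \eqref{diag} and Lemma~\ref{bracket}, all the brackets in \eqref{lie} lie in $W_c$. Thus $h\circ\varphi_S=q+g+R'$ with $R'\in W_c$. This form persists at every step, and hence in the limit.
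\end{proof}

\begin{prop}\label{exact}
Let $N_j,m_j$ be positive integers, and put $\e_j=N_j\theta-m_j$. Suppose that for all $j\geq1$
\begin{equation}\label{gaps}
N_{j+1}\geq5N_j,\qquad \e_j\geq5\e_{j+1}>0.
\end{equation}
If $h$ is given by \eqref{example}, then the coefficient of $(x_1y_1)^{N_j+1}(x_2y_2)^{m_j}$ in $\hat h$ is $-N_j(N_j+2)/\e_j$.
\end{prop}

\begin{proof}
Fix $j$, and write $N,m,\e$ for $N_j,m_j,\e_j$. Use the weight with $s=\theta/\e+1/N$ and $t=1/\e$. Both monomials of the $i$-th summand of \eqref{example}, including the factor $x_1y_1$, have weight
$$
sN_i-tm_i=\frac{\e_i}{\e_j}+\frac{N_i}{N_j}.
$$
This equals $2$ for $i=j$, and exceeds $5$ for $i\neq j$ by \eqref{gaps}. Writing $\equiv$ for equality modulo $W_5$, we thus have
$$
h\equiv q+f,\qquad f=P+Q,\quad P=x_1^{N+1}y_1y_2^m,\quad Q=x_1y_1^{N+1}x_2^m.
$$
Let $S=(P-Q)/\e$. Then $f,S\in W_2$, and $\{q,S\}=-f$ by \eqref{diag}. By Lemma~\ref{bracket},
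$$
\{h,S\}\equiv-f+\{f,S\},\qquad \{\{h,S\},S\}\equiv-\{f,S\},
$$
and all further brackets with $S$ lie in $W_5$. So \eqref{lie} gives $h\circ\varphi_S\equiv q+g$, where
\begin{align*}
g&=\frac12\{f,S\}=-\frac1\e\{P,Q\}\\
&=-\frac{N(N+2)}\e(x_1y_1)^{N+1}(x_2y_2)^m+\frac{m^2}\e(x_1y_1)^{N+2}(x_2y_2)^{m-1}.
\end{align*}
Now $g\in W_4\subset W_0$, and $h\circ\varphi_S$ has the same normal form as $h$. Lemma~\ref{stable} therefore yields $\hat h\equiv q+g$. The monomial $(x_1y_1)^{N+1}(x_2y_2)^m$ has weight $2sN-2tm=4$, so it has the same coefficient in $\hat h$ as in $g$.
\end{proof}

To finish the proof of Theorem~\ref{main}, take $\theta,N_j,m_j$ from \eqref{data}. Each $N_j$ divides $N_{j+1}$, so $m_j$ is a positive integer. Since $N_{j+1}\geq5N_j$ and $\e_j=\sum_{i>j}N_j/N_i$, we have $\theta<1$ and
$$
N_j^{1-N_j}<\e_j<2N_j^{1-N_j}.
$$
In particular $m_j<N_j$. Also $\theta$ is irrational, because the numbers $N_j\theta-m_j$ are positive and tend to $0$. Finally $5\e_{j+1}<10N_{j+1}^{-3}<N_{j+1}^{-1}<\e_j$, so \eqref{gaps} holds.

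The series \eqref{example} has real bounded coefficients. It thus defines a real analytic function $h$ near the origin, with non-resonant real $\lambda=(\theta,1)$. By Proposition~\ref{exact}, for every $j$ the series $\hat h$ has a term of degree $2(N_j+1+m_j)\leq4N_j$ whose coefficient has absolute value
$$
\frac{N_j(N_j+2)}{\e_j}>N_j^{N_j}.
$$
Since $(N_j^{N_j})^{1/(4N_j)}\to\infty$, the series $\hat h$ diverges. This is the example with $\kappa=0$.

For $\kappa=2$, let
$$
(x,y)=L(\xi,\eta)=\frac1{\sqrt2}(\xi+i\eta,\xi-i\eta),\qquad H=h\circ L.
$$
When $\xi,\eta$ are real we have $y=\overline x$. As $h$ has real coefficients and $h(x,y)=h(y,x)$, the analytic function $H$ is real-valued on $\rr^4$. Its quadratic part is $\frac\theta2(\xi_1^2+\eta_1^2)+\frac12(\xi_2^2+\eta_2^2)$, so it has the form \eqref{form} with non-resonant $(\lambda_1,\lambda_2)=(-i\theta,-i)$. Let $\psi$ be a real formal symplectic map, tangent to the identity, with $H\circ\psi=\hat H$. The map $L$ multiplies the symplectic form by the constant $-i$, so $\varphi=L\psi L^{-1}$ is again symplectic and tangent to the identity. Moreover $h\circ\varphi=\hat H\circ L^{-1}$ is a series in $x_1y_1,x_2y_2$, because $x_ky_k=\frac12(\xi_k^2+\eta_k^2)$. By uniqueness, $\hat H\circ L^{-1}=\hat h$. Hence $\hat H$ diverges as well.\qed

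\begin{thebibliography}{99}

\bibitem{Bi} G.D. Birkhoff, {\em Dynamical systems}, Amer. Math. Soc. Colloq. Publ. {\bf 9}, 1927.

\bibitem{El} L.H. Eliasson, {\em Normal forms for Hamiltonian systems with Poisson commuting integrals---elliptic case}, Comment. Math. Helv. {\bf 65} (1990), 4--35.

\bibitem{Fa} B. Fayad, {\em Lyapunov unstable elliptic equilibria}, J. Amer. Math. Soc. {\bf 36} (2023), 81--106; arXiv:1809.09059.

\bibitem{Go} X. Gong, {\em Existence of divergent Birkhoff normal forms of Hamiltonian functions}, Illinois J. Math. {\bf 56} (2012), 85--94; arXiv:math/0307379.

\bibitem{Kr} R. Krikorian, {\em On the divergence of Birkhoff normal forms}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 135} (2022), 1--181.

\bibitem{Mo} J. Moser, {\em On the generalization of a theorem of A. Liapounoff}, Comm. Pure Appl. Math. {\bf 11} (1958), 257--271.

\bibitem{PM} R. P\'erez-Marco, {\em Convergence or generic divergence of the Birkhoff normal form}, Ann. of Math. (2) {\bf 157} (2003), 557--574.

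\bibitem{Si41} C.L. Siegel, {\em On the integrals of canonical systems}, Ann. of Math. (2) {\bf 42} (1941), 806--822.

\bibitem{Si54} C.L. Siegel, {\em \"Uber die Existenz einer Normalform analytischer Hamiltonscher Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung}, Math. Ann. {\bf 128} (1954), 144--170.

\bibitem{SM} C.L. Siegel and J.K. Moser, {\em Lectures on celestial mechanics}, Springer-Verlag, 1971.

\bibitem{Tr} D. Treschev, {\em Combinatorics of Hamiltonian normal forms}, preprint (2026), arXiv:2605.02839.

\end{thebibliography}

\end{document}
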